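\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title{Deformation Quantization of Complete Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{que}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\iso}{\xrightarrow{\simeq}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\ww}{\mathfrak{w}}
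\newcommand{\qq}{\mathfrak{q}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Mix}{\operatorname{Mix}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\con}{\mathbin{\lrcorner}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\begin{abstract}
Let $X$ be a smooth variety whose de Rham cohomology surjects onto
$\HH^1(X,\OO_X)$ and $\HH^2(X,\OO_X)$, for instance any projective or
$\DD$-affine variety. We construct a bijection between the Poisson
deformations of $\OO_X$ and its deformations as a sheaf of associative
algebras. For complete $X$ it comes from a formality theorem for the
truncated Hochschild complex. We also prove that $2$ is the largest
dimension in which the standard first order quantization of a Poisson
structure always extends.
\end{abstract}

\maketitle

\setcounter{section}{-1}
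\section{Introduction}

The starting point of this paper is a theorem of Yekutieli
\cite[Theorem 0.1]{Ye1}. On a smooth $\DD$-affine variety $X$ it assigns a
deformation quantization of $\OO_X$ to each formal Poisson structure, and
the assignment is bijective on gauge equivalence classes when $X$ is affine.
The hypothesis is very restrictive, and in particular it forces the higher
cohomology of $\OO_X$ to vanish. Our purpose is to obtain a bijective
quantization map on a class of varieties that includes all smooth projective
ones, without replacing sheaves of algebras by stacks.

We begin by fixing terminology. Let $\K$ be a field containing $\mathbb{R}$,
and let $X$ be a smooth, separated, irreducible variety over $\K$. A
{\em parameter algebra} is a complete noetherian local commutative
$\K$-algebra $(R,\m)$ with residue field $\K$. Following \cite{Ye4}, an
{\em associative $R$-deformation} of $\OO_X$ is a sheaf $\mathcal{A}$ of
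flat, $\m$-adically complete, associative unital $R$-algebras, with an
isomorphism $\K\otimes_R\mathcal{A}\cong\OO_X$. A {\em Poisson
$R$-deformation} is defined in the same way, using commutative Poisson
$R$-algebras. A {\em gauge equivalence} is an isomorphism inducing the
identity of $\OO_X$. For $R=\K[[\hbar]]$ the associative deformations are the
deformation quantizations of \cite{Ye1}, since the differential conditions
imposed there are automatic \cite{Ye3}. The formal Poisson structures are the
Poisson deformations with underlying algebra $\OO_X[[\hbar]]$.

The reduction modulo $\m^2$ of a deformation of either kind is classified by
an element of
\[ (\m/\m^2)\otimes\bigl(\HH^1(X,\TT_X)\oplus
\HH^0(X,{\textstyle\bigwedge^2}\TT_X)\bigr), \]
which we call its {\em first order term}. It records a Kodaira--Spencer class
as well as a bivector, whereas in \cite{Ye1} the phrase refers to the
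bivector alone. The element $\hbar\otimes(0,\alpha)$ corresponds to
$\OO_X[\hbar]/(\hbar^2)$ with the bracket $\hbar\{-,-\}_\alpha$, or with the
product
\begin{equation}\label{eq:first}
f\star g=fg+\hbar\{f,g\}_\alpha .
\end{equation}

Let $\rho^i:\HH^i_{\dR}(X)\to\HH^i(X,\OO_X)$ be the canonical map. As in
\cite{BK}, we call $X$ {\em admissible} if $\rho^1$ and $\rho^2$ are
surjective. A {\em splitting} is then a subspace $W\subset\HH^2_{\dR}(X)$
that $\rho^2$ maps bijectively to $\HH^2(X,\OO_X)$.

\begin{thm}\label{thm:main}
Let $X$ be admissible, with splitting $W$. For every parameter algebra $R$
there is a bijection
\[ Q_W:\frac{\{\textup{Poisson $R$-deformations of $\OO_X$}\}}
{\textup{gauge equivalence}}\iso
\frac{\{\textup{associative $R$-deformations of $\OO_X$}\}}
{\textup{gauge equivalence}} , \]
canonically determined by $W$. It is natural in $R$ and preserves first order
terms. It commutes with every \'etale morphism $f:X'\to X$ of admissible
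varieties whose splittings satisfy $f^*(W)\subset W'$. If $X$ is
$\DD$-affine then $W=0$, and the restriction of $Q_W$ to formal Poisson
structures is the map $Q$ of \cite{Ye1}.
\end{thm}

Every smooth complete variety is admissible, because its Hodge to de Rham
spectral sequence degenerates \cite{De}. Over $\C$ it has the canonical
splitting $W=\HH^{0,2}(X)$. So for smooth complete complex varieties there is
a canonical bijective quantization map, commuting with all \'etale morphisms
between them.

In the complete case more is true. Let $\TT^{\geq0}_{\poly,X}$ and
$\DD^{\mathrm{nor},\geq0}_{\poly,X}$ be the sheaves of DG Lie algebras of
poly vector fields and normalized poly differential operators, with the term
$\OO_X$ in degree $-1$ omitted.

\begin{thm}\label{thm:formal}
Assume $\rho^i$ is surjective for all $i$, for instance that $X$ is complete.
Then there is an $\mathrm{L}_\infty$ quasi-isomorphism
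\[ \mathrm{R}\Gamma(X,\TT^{\geq0}_{\poly,X})\to
\mathrm{R}\Gamma(X,\DD^{\mathrm{nor},\geq0}_{\poly,X}) \]
inducing $Q_W$. Hence $Q_W$ comes from an equivalence of groupoids, and a
Poisson deformation and its quantization have isomorphic groups of gauge
automorphisms.
\end{thm}

One would like to quantize, with prescribed first order term, under no
hypothesis on $X$. We determine exactly the dimensions in which this is
possible.

\begin{thm}\label{thm:dim}
\begin{enumerate}
\item If $\dim X\leq2$, then for every Poisson $R$-deformation of $\OO_X$
there is an associative $R$-deformation with the same first order term.
\item For every $n\geq3$ there is a smooth $n$-dimensional complex Poisson
variety $(X,\alpha)$, projective over an affine surface, such that
\textup{(\ref{eq:first})} does not extend to an associative
$\C[\hbar]/(\hbar^3)$-deformation of $\OO_X$.
\end{enumerate}
\end{thm}

Thus Theorem \ref{thm:main} fails for general threefolds. Note that part (2)
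says nothing about quantizations of $\alpha$ whose Kodaira--Spencer class is
nonzero.

Let us compare these results with earlier work. Kontsevich \cite{Ko2}
proposed to quantize an arbitrary smooth variety by a stack of algebroids,
and he remarked that the locus where the stack is a sheaf of algebras is
complicated. Yekutieli \cite{Ye4} and Calaque--Halbout \cite{CH} established
a bijection between {\em twisted} (stack-like) Poisson and associative
deformations, using the global formality theorems of \cite{Ye1,VdB,CV}. This
gives Theorem \ref{thm:main} when $\HH^1(X,\OO_X)=\HH^2(X,\OO_X)=0$. For
{\em symplectic} structures, Nest--Tsygan \cite{NT} and
Bezrukavnikov--Kaledin \cite{BK} proved existence and classification under
the admissibility hypothesis, which we have taken from them. Whether
degenerate Poisson structures have a similar theory is asked in
\cite[Section 8]{Ye1}.

The paper \cite{CH} also gives a sufficient condition for the existence of an
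untwisted quantization, and it recovers results of \cite{NT}. We claim no
priority for the existence statement in Proposition \ref{prop:exist}, nor for
the idea of modifying an algebroid by a class with constant coefficients
(cf.\ \cite{Po}). To our knowledge the new results are the untwisted
bijection in the generality of Theorem \ref{thm:main}, Theorem
\ref{thm:formal}, and Theorem \ref{thm:dim}(2).

The plan of the paper is this. Section \ref{sec:mc} contains a lemma on
Maurer--Cartan elements. In Section \ref{sec:mix} we observe that the mixed
resolution of \cite{Ye1} contains the de Rham complex of $X$ as a central
subalgebra. Dividing by a suitable part of it cancels the contribution of
$\OO_X$, on the Poisson side and on the associative side simultaneously. This
is done in Section \ref{sec:Q}. In Section \ref{sec:obs} we express the
second order obstruction through a Chern class. In Section \ref{sec:ex} we
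construct a threefold of Kummer type on which it is nonzero.

\section{Review of Maurer--Cartan Elements}\label{sec:mc}

For a DG Lie algebra $\g$, let $\MC(\g,R)$ be the set of solutions
$\omega\in\m\hot\g^1$ of $\d\omega+\frac12[\omega,\omega]=0$, modulo the
gauge group $\exp(\m\hot\g^0)$. The action groupoid is the {\em Deligne
groupoid}. The action is
\[ \exp(\gamma)\cdot\omega=\omega-\sum_{j\geq0}
\frac{\operatorname{ad}(\gamma)^j}{(j+1)!}
\bigl(\d\gamma+[\omega,\gamma]\bigr). \]
So for $\gamma\in\m^k\hot\g^0$ we have
$\exp(\gamma)\cdot\omega\equiv\omega-\d\gamma$ modulo $\m^{k+1}$. Also
$\exp(\d c+[\omega,c])$ fixes $\omega$ for every $c\in\m\hot\g^{-1}$.

An $\mathrm{L}_\infty$ morphism $\Phi=\{\Phi_j\}:\h\to\g$ induces a function
$\MC(\Phi):\MC(\h,R)\to\MC(\g,R)$, functorially in $\Phi$ and $R$. By the
main theorem of \cite{Ye2}, this function is bijective when $\Phi$ is a
quasi-isomorphism, for any parameter algebra and with no boundedness
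assumptions. We need the following refinement, which is well known for
artinian $R$.

\begin{lem}\label{lem:mc}
Let $\Phi:\h\to\g$ be an $\mathrm{L}_\infty$ morphism.
\begin{enumerate}
\item If $\HH^1(\Phi_1)$ is surjective and $\HH^2(\Phi_1)$ is injective, then
$\MC(\Phi)$ is surjective.
\item If in addition $\HH^0(\Phi_1)$ is surjective and $\HH^1(\Phi_1)$ is
injective, then $\MC(\Phi)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
The morphism $\Phi$ is the composition of the canonical $\mathrm{L}_\infty$
quasi-isomorphism from $\h$ to its bar-cobar construction $\h'$, and a DG Lie
algebra homomorphism $\h'\to\g$. Let $\K[\epsilon]$ be the acyclic
commutative DG algebra with $\deg\epsilon=-1$ and $\d\epsilon=1$. Then
$\h'\to\g$ is the composition of an injection
$\h'\to\g\times(\K[\epsilon]\otimes\h')$ and a quasi-isomorphism. So we may
assume that $\Phi$ is the inclusion of a DG Lie subalgebra. Put $\qq:=\g/\h$.
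In case (1) we have $\HH^1\qq=0$, and in case (2) also $\HH^0\qq=0$.

\medskip\noindent
(1) Suppose a solution has the form $\omega=\beta+b$, with
$\beta\in\m\hot\h^1$ and $b\in\m^k\hot\g^1$. This always holds for $k=1$. The
MC equation shows that $b$ is a cocycle in $(\m^k/\m^{k+1})\otimes\qq$. Hence
it agrees there with $\d\gamma$ for some $\gamma\in\m^k\otimes\g^0$. Then
$\exp(\gamma)\cdot\omega$ has the same form with $k+1$ in place of $k$. The
product of the successive gauge transformations converges, and it moves
$\omega$ into $\m\hot\h^1$.

\medskip\noindent
(2) Let $\beta,\beta'\in\m\hot\h^1$ be solutions with
$\exp(\gamma)\cdot\beta=\beta'$, where $\gamma\in\m^k\hot\g^0$. Then $\gamma$
is a cocycle in $(\m^k/\m^{k+1})\otimes\qq$. So $\gamma\equiv\eta+\d c$
modulo $\m^{k+1}$, with $\eta\in\m^k\otimes\h^0$ and
$c\in\m^k\otimes\g^{-1}$. The element
\[ \exp(-\eta)\exp(\gamma)\exp(-\d c-[\beta,c])\in\exp(\m^{k+1}\hot\g^0) \]
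sends $\beta$ to $\exp(-\eta)\cdot\beta'$. Now iterate. The product of the
elements $\exp(-\eta)$ converges in $\exp(\m\hot\h^0)$, and it sends $\beta'$
to $\beta$.
\end{proof}

\section{Deformations of $\OO_X$ and Mixed Resolutions}\label{sec:mix}

Choose a finite affine open covering $\boldsymbol{U}$ of $X$, with \'etale
coordinates on each member. Let $\mathcal{P}_X$ be the sheaf of principal
parts, and let $\mathcal{M}$ be a bounded below complex of quasi-coherent
sheaves. The {\em mixed resolution} $\Mix(\mathcal{M})$ is the complete
Thom--Sullivan normalization of the \v{C}ech construction of
$\Omega_X\otimes_{\OO_X}\mathcal{P}_X\otimes_{\OO_X}\mathcal{M}$, with the
Grothendieck connection included in its differential. We use two results
about it.
\begin{itemize}
\item The complex $\Gamma(X,\Mix(\mathcal{M}))$ computes
$\mathrm{R}\Gamma(X,\mathcal{M})$ \cite[Theorem 6.2]{Ye1}.
\item If $\mathcal{M}$ is $\TT_{\poly,X}$ or $\DD_{\poly,X}$, then it is a DG
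Lie algebra. The bracket is the continuous extension of that of
$\mathcal{M}$, bilinear over differential forms on $X$ and on the simplices
\cite[Propositions 5.4 and 6.3]{Ye1}.
\end{itemize}
Recall that $\TT^p_{\poly,X}=\bigwedge^{p+1}\TT_X$, and that
$\DD^p_{\poly,X}$ consists of operators with $p+1$ arguments. An operator is
{\em normalized} if it vanishes whenever one argument is $1$. Define DG Lie
algebras
\begin{align*}
\g_\TT&:=\Gamma(X,\Mix(\TT_{\poly,X})), &
\h_\TT&:=\Gamma(X,\Mix(\TT^{\geq0}_{\poly,X})),\\
\g_\DD&:=\Gamma(X,\Mix(\DD^{\mathrm{nor}}_{\poly,X})), &
\h_\DD&:=\Gamma(X,\Mix(\DD^{\mathrm{nor},\geq0}_{\poly,X})),
\end{align*}
and put $\oo:=\Gamma(X,\Mix(\OO_X))[1]$. The algebras $\h_\TT$ and $\h_\DD$
are our models for the derived global sections in Theorem \ref{thm:formal}.
The Hochschild differential vanishes on $\OO_X$, so as complexes
\begin{equation}\label{eq:split}
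\g_\TT=\h_\TT\oplus\oo,\qquad \g_\DD=\h_\DD\oplus\oo,\qquad
\HH^i\oo=\HH^{i+1}(X,\OO_X).
\end{equation}

\begin{prop}\label{prop:def}
The Deligne groupoids of $\h_\TT$ and $\h_\DD$ over $R$ are equivalent to the
groupoids of Poisson and of associative $R$-deformations of $\OO_X$,
respectively. The equivalences are natural in $R$.
\end{prop}

\begin{proof}
Let $\mathcal{G}$ be $\TT^{\geq0}_{\poly,X}$ or
$\DD^{\mathrm{nor},\geq0}_{\poly,X}$, and first let $R$ be artinian. For
affine $U\subset X$, the deformations of $\OO_U$ form a groupoid equivalent
to the Deligne groupoid of $\Gamma(U,\mathcal{G})$, compatibly with
restriction \cite[Theorem 0.1]{Ye3}. Sheaves glue, so deformations of $\OO_X$
are descent data for these groupoids on $\boldsymbol{U}$. Since $\mathcal{G}$
is nonnegatively graded, Hinich's descent theorem \cite{Hi} identifies the
groupoid of descent data with the Deligne groupoid of the Thom--Sullivan
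algebra of $\mathcal{G}$ on $\boldsymbol{U}$. That algebra maps
quasi-isomorphically to $\Gamma(X,\Mix(\mathcal{G}))$. A quasi-isomorphism of
nonnegatively graded DG Lie algebras induces an equivalence of Deligne
groupoids \cite[Theorem 2.4]{GM}.

For general $R$, a deformation is a compatible system of deformations over
the rings $R/\m^k$. The same description applies to the Deligne groupoid,
because the transition maps of its gauge groups are surjective.
\end{proof}

Let $\zz$ be the Thom--Sullivan complex of the de Rham complex $\Omega_X$ on
$\boldsymbol{U}$, shifted so that $\HH^i\zz=\HH^{i+1}_{\dR}(X)$. The map
$\Omega_X\to\Omega_X\otimes_{\OO_X}\mathcal{P}_X$, $\eta\mapsto\eta\otimes1$,
makes $\zz$ a subcomplex of $\oo$.

\begin{lem}\label{lem:center}
The subcomplex $\zz$ is central in $\g_\DD$, and the map
$\HH^i\zz\to\HH^i\oo$ is $\rho^{i+1}$.
\end{lem}

\begin{proof}
The Gerstenhaber bracket of an operator with $1\in\OO_X$ is the alternating
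sum of the insertions of $1$ into its arguments. This is zero for a
normalized operator. Elements of $\zz$ are differential forms multiplied by
$1$, so they are central by bilinearity and continuity.

Let $r:\Omega_X\otimes_{\OO_X}\mathcal{P}_X\to\OO_X$ be projection to degree
$0$ followed by restriction to the diagonal. It is a map of complexes, and it
is left inverse to the quasi-isomorphism
$\OO_X\to\Omega_X\otimes_{\OO_X}\mathcal{P}_X$. The map
$\eta\mapsto r(\eta\otimes1)$ is the canonical projection
$\Omega_X\to\OO_X$. This proves the second assertion.
\end{proof}

Let $\UU=\{\UU_j\}$ be Kontsevich's formality morphism \cite{Ko1}. Its linear
term $\UU_1$ is the antisymmetrization (HKR) map. By
\cite[Theorem 7.1 and Corollary 7.5]{Ye1} it globalizes to an
$\mathrm{L}_\infty$ quasi-isomorphism
\[ \Psi_{\boldsymbol\sigma}:\g_\TT\to\Gamma(X,\Mix(\DD_{\poly,X})), \]
where $\boldsymbol\sigma$ is the simplicial section determined by the chosen
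coordinates. The inclusion of $\g_\DD$ in the target is a quasi-isomorphism
\cite[Theorem 3.12]{Ye1}, so it has an $\mathrm{L}_\infty$ left inverse.
Composing, we get an $\mathrm{L}_\infty$ quasi-isomorphism
\[ \Psi:\g_\TT\to\g_\DD . \]
The maps $\HH(\Psi_1)$ and $\MC(\Psi)$ do not depend on the left inverse.

\begin{lem}\label{lem:lin}
The map $\HH(\Psi_1)$ is the identity on $\HH\oo$. The isomorphism
$\HH\h_\TT\to\HH\h_\DD$ that it induces modulo $\HH\oo$ agrees in degree $1$
with the map induced by $\UU_1$.
\end{lem}

\begin{proof}
By \cite[(7.3), (7.4)]{Ye1}, the linear term of $\Psi_{\boldsymbol\sigma}$ is
$\Mix(\UU_1)$ plus a sum of terms indexed by $k\geq1$. The $k$-th term is
obtained from $\UU_{k+1}$ by inserting, $k$ times, a $1$-form with values in
formal vector fields. It maps $\Mix(\TT^p_{\poly,X})$ to
$\Mix(\DD^{p-k}_{\poly,X})$. For $p=-1$ all these terms vanish, which proves
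the first assertion.

An element of $\h^1_\TT$ has components only with $p=0,1$. So the only
additional term that could fall outside $\oo$ has $p=k=1$. It is therefore
enough to show that $\UU_2(\xi\wedge\alpha)=0$ for a vector field $\xi$ and a
bivector field $\alpha$ on affine space. A graph contributing to this
operator has three vertices, labelled by $\xi$, $\alpha$ and the argument.
There are no loops or double edges, so $\xi$ receives exactly one edge,
which comes from $\alpha$. Hence the value of the operator at a point depends
on $\xi$ only through its Jacobian matrix at that point. We may then take
$\xi$ to be linear, and in this case the operator vanishes by
\cite[Theorem 3.13(vi)]{Ye1}.
\end{proof}

\section{The Quantization Map}\label{sec:Q}

Let $\omega$ be an MC solution in $\m\hot\g_\DD$, and let $z\in\m\hot\zz^1$
be a cocycle. By Lemma \ref{lem:center}, $\omega+z$ is again a solution, and
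translation by $z$ commutes with the gauge action. If $z=\d a$ with
$a\in\m\hot\zz^0$, then $\omega+z=\exp(-a)\cdot\omega$. So the additive group
$\m\hot\HH^2_{\dR}(X)$ acts on $\MC(\g_\DD,R)$.

Let $I$ be a set of integers $i$ for which $\rho^{i+1}$ is surjective. For
each $i\in I$ choose a space of cocycles $\ww^i\subset\zz^i$ mapping
bijectively to $\HH^i\oo$. If a splitting $W$ is given, we take $\ww^1$ to
represent it. Then $\ww:=\bigoplus_{i\in I}\ww^i$ is a central DG ideal of
$\g_\DD$ with zero differential. Define
\[ J:\h_\DD\times\ww\to\g_\DD,\qquad \Phi:\h_\TT\times\ww\to\g_\DD \]
as follows. We set $J(x,z):=x+z$ and $\Phi_1(x,z):=\Psi_1(x)+z$. For
$j\geq2$, $\Phi_j$ is $\Psi_j$ applied to the $\h_\TT$-components. Since
$\ww$ consists of central cocycles, $J$ is a DG Lie algebra homomorphism and
$\Phi$ is an $\mathrm{L}_\infty$ morphism.

\begin{lem}\label{lem:coh}
The maps $\HH^i(J)$ and $\HH^i(\Phi_1)$ are injective for all $i$, and
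bijective for $i\in I$.
\end{lem}

\begin{proof}
Both maps send $\ww^i$ injectively into $\HH^i\oo$, and onto it if $i\in I$.
By (\ref{eq:split}) and Lemma \ref{lem:lin}, they send the cohomology of the
other factor bijectively to $\HH^i\g_\DD/\HH^i\oo$.
\end{proof}

\begin{prop}\label{prop:exist}
If $\rho^2$ is surjective, then for every Poisson $R$-deformation of $\OO_X$
there is an associative $R$-deformation with the same first order term.
\end{prop}

\begin{proof}
Take $I=\{1\}$. Let $\alpha\in\MC(\h_\TT,R)$ correspond to the Poisson
deformation. By Lemmas \ref{lem:coh} and \ref{lem:mc}(1), applied to $J$, the
class $\MC(\Psi)(\alpha)$ is represented by $\beta+z$, where $\beta$ is a
solution in $\m\hot\h_\DD$ and $z\in\m\hot\ww^1$. Modulo $\m^2$, gauge
equivalence classes are cohomology classes. So by Lemma \ref{lem:lin} the
class of $\beta$ in $(\m/\m^2)\otimes\HH^1\h_\DD$ is the image of the class
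of $\alpha$ under $\UU_1$. This is the equality of first order terms.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:dim}(1)}]
If $X$ is complete then $\rho^2$ is surjective. If $X$ is not complete and
$\dim X\leq2$, then $\HH^2(X,\OO_X)=0$, by Lichtenbaum's theorem \cite{Kl} in
the case of a surface. Now use Proposition \ref{prop:exist}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Take $I=\{0,1\}$. By Lemmas \ref{lem:coh} and \ref{lem:mc}(2), the morphisms
$\Phi$ and $J$ induce bijections
\[ \MC(\h_\TT,R)\times(\m\hot W)\iso\MC(\g_\DD,R)
\xleftarrow{\simeq}\MC(\h_\DD,R)\times(\m\hot W). \]
They are equivariant for the group $\m\hot W$, which acts on the outer sets
by translating the second factor. Passing to orbits gives bijections
\begin{equation}\label{eq:Q}
\MC(\h_\TT,R)\iso\MC(\g_\DD,R)\big/(\m\hot W)
\xleftarrow{\simeq}\MC(\h_\DD,R),
\end{equation}
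induced by $\Psi$ and by the inclusion. We define $Q_W$ by (\ref{eq:Q}) and
Proposition \ref{prop:def}. The diagram (\ref{eq:Q}) is natural in $R$. It
involves $W$, but not the choice of $\ww$. First order terms are preserved
by the argument in Proposition \ref{prop:exist}.

Next let $f:X'\to X$ be \'etale, with $f^*(W)\subset W'$. Give $X'$ a finite
affine covering that refines $f^{-1}(\boldsymbol{U})$, with the induced
coordinates. Pullback of mixed resolutions commutes with
$\Psi_{\boldsymbol\sigma}$; see the proofs of
\cite[Theorem 7.7 and Corollary 7.13]{Ye1}, or the Cosimplicial Formality
Theorem of \cite{Ye4}. It preserves $\h_\TT$, $\h_\DD$ and $\zz$, and it
induces the usual pullbacks of deformations and of de Rham classes. So it
maps the diagram (\ref{eq:Q}) for $X$ to the diagram for $X'$.

Any two coverings with coordinates are subcoverings of their union. Applying
the previous paragraph to $f=\mathrm{id}_X$, we see that $Q_W$ is independent
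of the covering and of the coordinates. For general $f$ it then gives
$Q_{W'}\circ f^*=f^*\circ Q_W$.

Finally let $X$ be $\DD$-affine. Then $\HH^i(X,\OO_X)=0$ for $i>0$, so $W=0$.
Thus $Q_W(\alpha)$ is characterized by being gauge equivalent, in the mixed
resolution, to the image of $\alpha$ under $\Psi_{\boldsymbol\sigma}$. The
star product $Q(\alpha)$ has this property by \cite[Theorem 7.7]{Ye1}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:formal}}]
Take $I=\mathbb{Z}$. By Lemma \ref{lem:coh} both $\Phi$ and $J$ are
quasi-isomorphisms. They restrict to the identity on $\ww$, so they induce
quasi-isomorphisms
\[ \h_\TT\to\g_\DD/\ww\leftarrow\h_\DD . \]
Compose the first with an $\mathrm{L}_\infty$ quasi-inverse of the second.
The result induces $Q_W$, because translation by $\m\hot W$ becomes trivial
in $\g_\DD/\ww$.

Over an artinian ring, the Deligne groupoid of a nonnegatively graded DG Lie
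algebra is the fundamental groupoid of its simplicial set of MC solutions
\cite{Hi}. An $\mathrm{L}_\infty$ quasi-isomorphism induces a weak
equivalence of these simplicial sets \cite{DR}. We obtain equivalences of
groupoids, natural in the artinian ring, and pass to the limit as in
Proposition \ref{prop:def}.
\end{proof}

\section{The Second Order Obstruction}\label{sec:obs}

In this section $X$ is any smooth variety. Chern classes are taken in
$\bigoplus_p\HH^p(X,\Omega^p_X)$, and $\con$ denotes contraction of forms
with poly vector fields. Every global bivector field $\alpha$ satisfies
\begin{equation}\label{eq:c1}
c_1(\TT_X)\con\alpha=0\quad\text{in }\HH^1(X,\TT_X).
\end{equation}
Indeed, the divergences of $\alpha$ with respect to local volume forms
$\mu_i$ differ by $\pm\,\d\log(\mu_i/\mu_j)\con\alpha$.

For a Poisson structure $\alpha$ put
\[ \theta_\alpha:=\ch_2(\TT_X)\con\alpha\in\HH^2(X,\OO_X). \]
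The Schouten bracket $[\alpha,\theta_\alpha]\in\HH^2(X,\TT_X)$ is computed,
up to a nonzero constant, by taking the Hamiltonian vector fields of the
entries of a \v{C}ech cocycle for $\theta_\alpha$.

\begin{prop}\label{prop:obs}
If \textup{(\ref{eq:first})} extends to an associative
$\K[\hbar]/(\hbar^3)$-deformation of $\OO_X$, then
$[\alpha,\theta_\alpha]=0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:def} the extension gives an MC solution
$\beta_1\hbar+\beta_2\hbar^2$ in which $\beta_1$ represents $\UU_1(\alpha)$.
Since $[\beta_1,\beta_1]=-2\,\d\beta_2$, we have
$[\UU_1(\alpha),\UU_1(\alpha)]=0$ in $\HH\g_\DD$.

The main theorem of Calaque--Van den Bergh \cite{CV} says that
\[ \Theta:=\UU_1\circ\bigl(\operatorname{td}(\TT_X)^{1/2}\con-\bigr):
\bigoplus\nolimits_{p,q}\HH^q(X,{\textstyle\bigwedge^p}\TT_X)\to\HH\g_\DD \]
is an isomorphism of graded Lie algebras. Modulo multiples of $c_1$, the
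expansion of $\operatorname{td}^{1/2}$ begins with $1-\frac1{24}\ch_2$. By
(\ref{eq:c1}) it follows that
$\UU_1(\alpha)=\Theta(\alpha+\lambda\theta_\alpha)$, where $\lambda$ is a
nonzero constant depending on the conventions for contraction. As
$[\alpha,\alpha]=0$ and $[\theta_\alpha,\theta_\alpha]=0$, we conclude that
$2\lambda\,\Theta([\alpha,\theta_\alpha])=0$.
\end{proof}

\section{A Poisson Threefold}\label{sec:ex}

In this section $\K=\C$. We reduce the nonvanishing of
$[\alpha,\theta_\alpha]$ to a Mittag-Leffler problem on a surface, and then
we construct a surface on which that problem has no solution.

\begin{dfn}
A {\em triple} on a smooth surface $S$ consists of a line bundle
$\mathcal{M}$, a homomorphism $w:\mathcal{M}\to\TT_S$, and a nonzero section
$h\in\Gamma(S,\mathcal{M}^{\otimes2})$. For local generators $e_i$ of
$\mathcal{M}$ write $w_i:=w(e_i)$ and $h=h_ie_i^{\otimes2}$. The triple is
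{\em solvable} if there is a rational function $\phi$ on $S$ such that
$\phi-w_i(h_i)^2/h_i$ is regular on the domain of $e_i$, for every $i$.
\end{dfn}

Multiplying $e_i$ by a unit $a$ changes $w_i(h_i)^2/h_i$ into
$\bigl(w_i(h_i)-2h_iw_i(a)/a\bigr)^2/h_i$. The difference is regular, so the
generators do not matter. The same holds for analytic or formal generators.

\begin{prop}\label{prop:kummer}
Let $(\mathcal{M},w,h)$ be a triple on $S$ that is not solvable, and assume
that the zero divisor $B$ of $h$ is smooth. Then there is a smooth threefold
$X$, projective over $S$, with a Poisson structure $\alpha$ such that
$[\alpha,\theta_\alpha]\neq0$.
\end{prop}

\begin{proof}
{\em Step 1: the double cover.}
The divisor $B$ is nonempty, since otherwise $\phi=0$ would be a solution.
Let $\pi:\tilde S\to S$ be the smooth irreducible double cover given locally
by $y_i^2=h_i$. The vector fields $y_iw_i$ glue to a vector field $v$ on
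$\tilde S$. It is regular, because $v(y_i)=\frac12w_i(h_i)$, and it changes
sign under the involution. Letting $v$ act on the cohomology of
$\OO_{\tilde S}$, put
\[ \kappa:=v\bigl(c_1(\pi^*\OO_S(B))\con v\bigr)
\in\HH^1(\tilde S,\OO_{\tilde S}). \]
Up to sign, $\kappa$ is represented by the \v{C}ech coboundary of the
rational functions
\[ v\bigl(v(h_i)/h_i\bigr)=w_i(w_i(h_i))-\frac{w_i(h_i)^2}{2h_i}. \]
These are functions on $S$, and $\OO_S$ is a direct summand of
$\pi_*\OO_{\tilde S}$. So $\kappa=0$ would make the triple solvable. Hence
$\kappa\neq0$.

\medskip\noindent
{\em Step 2: the threefold.}
Let $E$ be an elliptic curve, with invariant form $\d z$ and dual vector
field $\partial_z$. On $Y:=\tilde S\times E$ consider the product of the
involution of $\tilde S$ with $-1$. Its fixed locus is the smooth curve
$B\times E[2]$. Let $\tilde Y\to Y$ be the blowup of this curve, with
exceptional divisor $\tilde F$. Let $q:\tilde Y\to X$ be the quotient by the
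involution. There are morphisms $f:X\to S$ and
$g:X\to E/\{\pm1\}=\mathbf{P}^1$, and $f$ is projective.

Near a fixed point choose analytic coordinates $(s,y,z)$ on $Y$ in which the
involution is $(s,-y,-z)$. Then $X$ has two charts, with coordinates
\[ (s,\ u=y^2,\ r=z/y)\qquad\text{and}\qquad(s,\ u'=z^2,\ r'=y/z). \]
So $X$ is smooth. The Poisson structure $v\wedge\partial_z$ on $Y$ is
invariant. Locally $v=a_1\partial_y+a_2\,y\partial_s$, where $a_1,a_2$ are
functions of $(s,y^2)$. Since
\[ \partial_y\wedge\partial_z=2\,\partial_u\wedge\partial_r
=2\,\partial_{r'}\wedge\partial_{u'},\qquad
y\partial_z=\partial_r=2u'r'\partial_{u'}-r'^2\partial_{r'}, \]
it induces a regular Poisson structure $\alpha$ on $X$.

\medskip\noindent
{\em Step 3: computation of $\theta_\alpha$.}
Let $F:=q(\tilde F)$. Let $G$ and $\Sigma$ be the images in $X$ of the strict
transforms of $B\times E$ and $\tilde S\times E[2]$. In the charts, $F$ is
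given by $u=0$ or $u'=0$, $G$ by $r'=0$, and $\Sigma$ by $r=0$. Let $P$ be a
general fiber of $g$. From $y^2=u'r'^2$ and $z^2=ur^2$ we get
\begin{equation}\label{eq:div}
f^*B=F+2G,\qquad 4P\sim F+2\Sigma,\qquad
G\cap\Sigma=P\cap F=\emptyset .
\end{equation}

Define a symmetric bilinear form on $\operatorname{Pic}(X)\otimes\mathbb{Q}$,
with values in $\HH^2(X,\OO_X)$, by
$\langle D,D'\rangle:=(c_1(D)c_1(D'))\con\alpha$. We have the following facts.
\begin{enumerate}
\item[(a)] $\langle K_X,-\rangle=0$, by (\ref{eq:c1}).
\item[(b)] Contraction with $\alpha$ kills $f^*\HH^2(S,\Omega^2_S)$, because
functions pulled back from $S$ Poisson commute.
\item[(c)] $\langle f^*D,F\rangle=0$ for every divisor $D$ on $S$.
\end{enumerate}
To prove (c), note that $c_1(f^*D)\con\alpha$ is represented by a cocycle of
vector fields that annihilate $f^{-1}\OO_S$. They preserve the ideal of
$f^*B$, so they are tangent to its components, and in particular to $F$. Thus
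the class comes from $\HH^1(X,\TT_X(-\log F))$. But $c_1(F)$ vanishes in
$\HH^1(X,\Omega^1_X(\log F))$.

The charts show that $f^*\Omega^1_S(\log B)$ is a subbundle of
$\Omega^1_X(\log(F+G))$. The quotient is a line bundle of class
$L=K_X+F+G-f^*(K_S+B)$. The residue sequence gives
\[ \ch_2(\TT_X)=\ch_2(\Omega^1_X)
=f^*\ch_2(\Omega^1_S(\log B))+\tfrac12(L^2+F^2+G^2). \]
Modulo $K_X$ and pullbacks from $S$, we have $L\equiv\frac12F$ and
$G\equiv-\frac12F$. So (a)--(c) give
$\theta_\alpha=\frac34\langle F,F\rangle$. By (\ref{eq:div}) and (c),
\[ 0=\langle2\Sigma,2G\rangle=\langle4P-F,\,f^*B-F\rangle
=4\langle P,f^*B\rangle+\langle F,F\rangle . \]
Therefore $\theta_\alpha=-3\langle P,f^*B\rangle$.

\medskip\noindent
{\em Step 4: nonvanishing.}
Represent $\langle P,f^*B\rangle$ by a \v{C}ech cocycle $\{a_{ijk}\}$, using
transition functions pulled back from $\mathbf{P}^1$ and from $S$. Then the
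functions $q^*a_{ijk}$ come from a cocycle on $Y$. By the K\"unneth formula,
its class in $\HH^2(Y,\OO_Y)$ is a nonzero multiple of
\[ \bigl(c_1(\pi^*\OO_S(B))\con v\bigr)\otimes\varepsilon . \]
Here $\varepsilon\in\HH^1(E,\OO_E)$ is the contraction of $\partial_z$ with
the Chern class of a line bundle of degree $2$, so $\varepsilon\neq0$.

A local vector field on $X$ lifts to $\tilde Y$ with at most a simple pole
along $\tilde F$. Pairing the lift with $\d z$ defines a sheaf homomorphism
\[ \TT_X\to q_*\OO_{\tilde Y}(\tilde F). \]
Up to a fixed nonzero constant, it sends the Hamiltonian vector field of a
function $a$ to $v(q^*a)$. So it sends $[\alpha,\theta_\alpha]$ to a nonzero
multiple of the image of $\kappa\otimes\varepsilon$ under
\[ \HH^2(Y,\OO_Y)\iso\HH^2(\tilde Y,\OO_{\tilde Y})\to
\HH^2(\tilde Y,\OO_{\tilde Y}(\tilde F)). \]
The second arrow is bijective too: the sheaf $\OO_{\tilde F}(\tilde F)$ has
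degree $-1$ on the fibers of the $\mathbf{P}^1$-bundle $\tilde F$, so it has
no cohomology. Since $\kappa\otimes\varepsilon\neq0$, we are done.
\end{proof}

\begin{prop}\label{prop:surface}
There is a smooth surface, projective over an affine surface, carrying a
triple that is not solvable and whose section $h$ has a smooth zero divisor.
\end{prop}

\begin{proof}
{\em Step 1: an analytic model.}
Let $C$ be a smooth projective curve of genus $9$, and let $p\in C$ be a
point that is not a Weierstrass point. Thus $\HH^0(C,\OO_C(9p))=\C$. Let $b$
be a coordinate on a disc $\Delta$ centered at $p$. Put
\[ A(x):=\sum_{i\geq0}\binom{-1/2}{i}\frac{x^i}{1-4i}
=1+\frac{x}{6}-\frac{3x^2}{56}+\frac{5x^3}{176}-\cdots . \]
For $b\neq0$ and small $t$ define
\begin{equation}\label{eq:tau}
\tau:=bt\,A(t^2/b)^{-2}
=bt-\frac{t^3}{3}+\frac{4}{21}\,\frac{t^5}{b}
-\frac{268}{2079}\,\frac{t^7}{b^2}+O(t^9).
\end{equation}
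Termwise differentiation gives
$\partial_t(\tau^{-1/2})=-\frac12t^{-3/2}(b+t^2)^{-1/2}$. Hence
\begin{equation}\label{eq:h}
\tau\cdot(\tau\partial_\tau)^{\otimes2}
=t(b+t^2)\cdot(t\partial_t)^{\otimes2},
\end{equation}
where both derivatives are taken with $b$ fixed.

Use (\ref{eq:tau}) to glue the germs of $(C-\{p\})\times\C_\tau$ and
$\Delta\times\C_t$ along their zero sections. We get a germ $N$ of a complex
surface along a curve $Z\cong C$, with a projection $N\to C$. Since
$\tau\equiv bt$ modulo $t^2$, the conormal bundle of $Z$ is $\OO_C(p)$.

On $N$ let $\mathcal{M}:=\TT_{N/C}(-Z)$, with local generators
$\tau\partial_\tau$ and $t\partial_t$. Let $w$ be the inclusion, and let $h$
be the section (\ref{eq:h}). The function $w_i(h_i)^2/h_i$ equals $\tau$ in
the first chart. In the second chart it equals
\begin{equation}\label{eq:polar}
\frac{(bt+3t^3)^2}{bt+t^3}=bt+5t^3+\frac{4t^5}{b+t^2}.
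\end{equation}

\medskip\noindent
{\em Step 2: algebraization.}
Since $Z^2=-1$, Grauert's theorem \cite{Gr} contracts $Z$ to a normal surface
singularity, and $N$ is its minimal resolution. An isolated analytic
singularity is the germ of an algebraic variety
(\cite[Theorem 3.8]{Ar2} together with \cite{Ar1}). So there is a normal
affine surface $V$, with one singular point $o$, whose minimal resolution
$S\to V$ has germ $N$ along the exceptional curve $Z$. Let $\mathcal{I}$ be
the ideal of $Z$.

By GAGA on the infinitesimal neighborhoods of $Z$, the model triple defines a
triple on the formal completion of $S$ along $Z$. On a proper scheme over the
henselization of $\OO_{V,o}$, a formal line bundle can be approximated to any
order by an algebraic one \cite[Theorem 3.5]{Ar2}. After replacing $V$ by an
affine \'etale neighborhood of $o$, we therefore have a line bundle on $S$
isomorphic to $\mathcal{M}$ modulo $\mathcal{I}^{17}$. The isomorphism lifts
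to all orders, because
\[ \HH^1(Z,\mathcal{I}^k/\mathcal{I}^{k+1})=\HH^1(C,\OO_C(kp))=0
\quad\text{for }k\geq17. \]
We denote this line bundle by $\mathcal{M}$ too. By the theorem on formal
functions, there are global algebraic sections $w$ and $h$ that agree with
those of the model modulo $\mathcal{I}^8$. From now on $(\mathcal{M},w,h)$
denotes this algebraic triple.

The zero divisor of $h$ is $Z+B'$, where $B'$ meets $Z$ only at $p$, and is
smooth and transversal to $Z$ there. Since $S\to V$ is proper, we can shrink
$V$ around $o$ so that $B'$ is smooth.

\medskip\noindent
{\em Step 3: the triple is not solvable.}
Compute $w_i(h_i)^2/h_i$ using the generators of the model. Along $Z-\{p\}$
it is regular, since $h_i$ generates $\mathcal{I}$ there and
$w_i(h_i)\in\mathcal{I}$. At $p$ we expand in $\C((b))[[t]]$. Both $h_i$ and
$w_i(h_i)$ are $t$ times a unit of this ring, and they agree with the model
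modulo $t^8$. So $w_i(h_i)^2/h_i$ agrees with (\ref{eq:polar}) modulo $t^8$.
A solution $\phi$ would thus be regular along $Z-\{p\}$, and would satisfy
\begin{equation}\label{eq:phi}
\phi\in\frac{4t^5}{b}-\frac{4t^7}{b^2}+\C[[b,t]]+t^8\,\C((b))[[t]].
\end{equation}

The series $\tau^m$ is a linear combination of the monomials
$b^{m-j}t^{m+2j}$, $j\geq0$. So for $m\neq1$ its coefficients up to $t^7$ are
regular at $b=0$. For $m=1$ they have poles of order at most $2$.

We claim that $\phi\equiv\sum_{m=0}^7a_m\tau^m$ modulo $\tau^8$, for some
constants $a_m$. Suppose $i\leq7$ and
\[ \phi-\sum\nolimits_{m<i}a_m\tau^m=\phi_i\tau^i+O(\tau^{i+1}), \]
with $\phi_i$ holomorphic on $C-\{p\}$. The coefficient of $t^i$ on the right
is $b^i\phi_i$. On the left it has a pole of order at most $2$. So
$\phi_i\in\HH^0(C,\OO_C((i+2)p))=\C$, and the claim follows by induction.

Now compare the poles in (\ref{eq:tau}) and (\ref{eq:phi}). The coefficient
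of $t^5$ gives $\frac4{21}a_1=4$. The coefficient of $t^7$ gives
$\frac{268}{2079}a_1=4$. These equations are incompatible, since
$\frac4{21}=\frac{396}{2079}$.

\medskip\noindent
{\em Step 4: smoothing the zero divisor.}
Let $\nu:S_1\to S$ be the blowup of $p$, with exceptional curve $Z_1$, and
put $\mathcal{M}_1:=(\nu^*\mathcal{M})(-Z_1)$. The vector field $w_i$
vanishes at $p$, so $w$ lifts to a homomorphism
$\mathcal{M}_1\to\TT_{S_1}$. The section $h$ has multiplicity $2$ at $p$, so
it gives a section of $\mathcal{M}_1^{\otimes2}$. The zero divisor of this
section is the disjoint union of the strict transforms of $Z$ and $B'$, which
is smooth. A solution for the new triple would be a solution on $S-\{p\}$.
It would then be a solution on $S$, because regular functions extend across
a point of a smooth surface. So the triple on $S_1$ is not solvable.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:dim}(2)}]
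For $n=3$ combine Propositions \ref{prop:surface}, \ref{prop:kummer} and
\ref{prop:obs}. For $n>3$ take the product of this threefold $X$ with
$\mathbf{P}^{n-3}$, with the zero Poisson structure on the second factor. The
obstruction class of the product is the image of $[\alpha,\theta_\alpha]$ in
the direct summand $\HH^2(X,\TT_X)$ of
$\HH^2(X\times\mathbf{P}^{n-3},\TT_{X\times\mathbf{P}^{n-3}})$. So it is
nonzero.
\end{proof}

\section{Complements and Remarks}

In the language of formal Poisson structures and star products, Theorem
\ref{thm:main} has the following consequence.

\begin{cor}
Let $X$ be admissible, with splitting $W$. Then $Q_W$ restricts to an
injection from the gauge equivalence classes of formal Poisson structures on
$X$ to those of deformation quantizations of $\OO_X$. It is bijective if
$\HH^1(X,\TT_X)=0$. Its values are represented by global star products if
$\HH^1(X,\DD_X)=0$.
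\end{cor}

\begin{proof}
A gauge automorphism of the commutative algebra $\OO_X[[\hbar]]$ is the
exponential of an element of $\hbar\,\Gamma(X,\TT_X)[[\hbar]]$. So the two
notions of gauge equivalence for formal Poisson structures agree, and this
gives injectivity. If $\HH^1(X,\TT_X)=0$, then every commutative deformation
of $\OO_X$ is trivial, and every Poisson deformation comes from a formal
Poisson structure. The last assertion is \cite[Theorem 1.13]{Ye1}.
\end{proof}

We leave two questions unanswered.

\begin{que}
Proposition \ref{prop:exist} uses only $\rho^2$. Is the surjectivity of
$\rho^1$ needed for a bijection as in Theorem \ref{thm:main}?
\end{que}

\begin{que}
Does every Poisson structure on a smooth threefold have a deformation
quantization, if the Kodaira--Spencer class is left unrestricted?
\end{que}

\end{document}
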